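\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Manipulating Approval with Runoff:\\ A Three-Profile Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider elections in which approval ballots determine two finalists and a majority vote chooses between them. Delemazure, Lang, Laslier and Sanver proved that such a rule cannot be both weakly strategy-proof and Pareto-efficient. We give a proof that uses three profiles and applies each axiom once. It covers all elections with at least three candidates and five voters.
\end{abstract}

\section{Introduction}

In a two-round election, a voter can help her favorite by sending a weak opponent to the runoff. This \emph{push-over} tactic is a familiar defect of plurality with runoff. Approval ballots leave much more freedom in the choice of the finalists. Can this freedom be used to rule out manipulation?

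\citet{DLLS22} showed that it cannot, unless the rule sometimes elects a dominated candidate. This is their Theorem~1, the first and most involved of their three impossibility theorems. Its proof has three candidates and thirteen voters. It determines the finalists of three approval profiles by excluding pairs one at a time, which takes ten approval-preference profiles, four applications of Pareto-efficiency and three of strategy-proofness.

Our aim is to show that \emph{a single push-over is enough}. We let the rule choose a pair $\{a,b\}$ when each candidate has at most one supporter. If the supporter of $b$ switches to $a$, the pair must still be selected, since otherwise switching back would be a successful push-over. The rule then has a finalist whom nobody approves, and this finalist can win.

Section~\ref{related} reviews earlier work and says what we take from it. Section~\ref{avr} gives the model and the proof, and Section~\ref{conclusion} concludes.

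\section{Related work}\label{related}

Profiles that combine approvals with rankings are due to \citet{BS09}, and approval voting followed by a runoff was considered by \citet{San10}. \citet{DLLS22} allowed an arbitrary method of selecting the finalists, and \citet{ELS23} studied the distortion of the resulting rules. For approval-based committee rules without a runoff, impossibility theorems about manipulation were proved by \citet{Pet18} and \citet{CLMP24}. Our proof relies on none of these results.

The only earlier proof of the theorem that we know is that of \citet{DLLS22}.\footnote{Theorem numbers and counts refer to their arXiv text. We have not been able to compare with the full text of the proceedings version or of the thesis of \citet{Del25}.} We borrow three devices from their paper. The first is a block of voters whose ballots reveal nothing and whose rankings decide the runoff. The second is to start from three singleton ballots and name the candidates after the rule has chosen a pair, as they do for monotonicity and clones (their Theorem~3). The third is our closing Pareto violation, which is essentially the profile $P'$ in their proof of Theorem~1. What we add is that one deviation leads from that starting point to this violation, so the rest of their argument can be dropped.

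\section{Approval with Runoff}\label{avr}

\subsection{The model}

The model and the axioms are those of \citet{DLLS22}. There are $n$ voters $v_1,\dots,v_n$ and a set $\mathcal C$ of $m$ candidates. An \emph{approval profile} $V=\langle A_1,\dots,A_n\rangle$ gives each voter a ballot $A_i\subseteq\mathcal C$. An \emph{approval-preference profile} $P=(V,\succ)$, or simply a \emph{profile}, also gives each voter a strict ranking $\succ_i$ of $\mathcal C$. The ranking must be \emph{consistent} with her ballot: it places the members of $A_i$ above all other candidates.

Let $F$ map each approval profile to a nonempty set of two-element subsets of $\mathcal C$, the pairs of finalists. The associated \emph{approval with runoff (AVR) rule} has the set of winners
\[
F^R(V,\succ)=\bigcup_{\{x,y\}\in F(V)}\mathrm{maj}(\succ,\{x,y\}),
\]
where $\mathrm{maj}(\succ,\{x,y\})$ contains whichever of $x$ and $y$ a majority prefers, and both if they tie.

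\subsection{Axiomatic analysis}

Candidate $x$ \emph{dominates} candidate $y$ if every voter ranks $x$ above $y$ and some voter approves $x$ but not $y$.

\begin{definition}
$F^R$ is \textbf{Pareto-efficient} if, in every profile, no winner is dominated.
\end{definition}

An \emph{$i$-deviation} of $P$ is a profile that agrees with $P$ on the ballots and rankings of all voters other than $v_i$.

\begin{definition}
$F^R$ is \textbf{weakly strategy-proof} if, for every profile $P$, every voter $v_i$ with ballot $A_i$ in $P$, and every $i$-deviation $P'$ of $P$,
\[
F^R(P')\cap A_i\neq\emptyset\quad\Longrightarrow\quad F^R(P)\cap A_i\neq\emptyset .
\]
\end{definition}

\citet{DLLS22} state the following theorem without specifying $m$ and $n$, and prove it with $m=3$ and $n=13$. As in their statement, the rule need not be anonymous, neutral or resolute.

\begin{theorem}\label{main}
If $m\ge3$ and $n\ge5$, then every weakly strategy-proof AVR rule fails Pareto-efficiency.
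\end{theorem}

\begin{proof}
Let $F^R$ be weakly strategy-proof. Let $V$ consist of three different singleton ballots and $n-3$ empty ballots, and pick $\{a,b\}\in F(V)$. Number the voters with singleton ballots $v_1,v_2,v_3$ so that $v_3$ approves a candidate $c\notin\{a,b\}$ and $v_2$ does not approve $b$. Obtain $V'$ from $V$ by replacing the ballot of $v_1$ with $\{a\}$. In $V'$ nobody approves $b$, and the strict majority $M=\{v_3,\dots,v_n\}$ contains no voter who approves $a$. We can therefore extend $V'$ to a profile $P$ in which everybody ranks $b$ last and the voters in $M$ rank $a$ next to last.

In $P$, voter $v_1$ approves only $a$. She can make $a$ a winner by reporting her ballot from $V$, with any consistent ranking, because $\{a,b\}\in F(V)$ and $M$ prefers $a$ to $b$. By weak strategy-proofness, $a\in F^R(P)$. Since $a$ loses the majority vote to every opponent except $b$, it follows that $\{a,b\}\in F(V')$.

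Now let the voters in $M$ swap $a$ and $b$ in their rankings. The ballots are still $V'$, so $\{a,b\}$ is still selected, and $b$ is a winner. But everybody ranks $c$ above $b$, and $v_3$ approves $c$ and not $b$. Thus $c$ dominates the winner $b$.
\end{proof}

Table~\ref{profiles} displays the whole argument for three candidates.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|l|}\hline
 & $v_1$ & $v_2$ & $v_3$ & $v_4,\dots,v_n$ & Outcome\\\hline
Deviation & $b|ac$ & $a|cb$ & $c|ab$ & $|cab$ & $a$ wins against $b$\\\hline
$P$ & $a|cb$ & $a|cb$ & $c|ab$ & $|cab$ & $a$ must win, so it meets $b$\\\hline
Swap & $a|cb$ & $a|cb$ & $c|ba$ & $|cba$ & $b$ wins, dominated by $c$\\\hline
\end{tabular}
\caption{The three profiles when $m=3$. Rankings run from best to worst, and approved candidates stand to the left of the bar.}
\label{profiles}
\end{table}

The original proof has two features that the theorem does not require: it uses no empty ballot, and its manipulators only move their approval threshold. Both can be kept.

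\begin{remark}
The voters $v_4,\dots,v_n$ may approve everybody instead of nobody. All we need is that their ballots are consistent with every ranking.
\end{remark}

\begin{remark}
Suppose that weak strategy-proofness is required only for deviations that leave the voter's ranking unchanged. If $v_1$ does not approve $b$ in $V$, take $V'=V$ and skip the second paragraph of the proof. Otherwise, let $V''$ be $V$ with her ballot replaced by $\{a,b\}$, and give the other voters their rankings from $P$. Whatever her own ranking, $a$ wins if the pair $\{a,b\}$ is selected, and neither $a$ nor $b$ wins if it is not. Her deviation from $ba|\cdots$ to $b|a\cdots$ therefore gives $\{a,b\}\in F(V'')$, and her deviation from $a|b\cdots$ to $ab|\cdots$ then gives $\{a,b\}\in F(V')$. The last paragraph of the proof applies as before.
\end{remark}

\section{Conclusion}\label{conclusion}

The conflict between strategy-proofness and efficiency in approval with runoff comes down to one push-over. The proof also shows how little efficiency is involved: with $m\ge3$ and $n\ge5$, a weakly strategy-proof AVR rule must sometimes elect a candidate whom nobody approves, although two other candidates have approvals.

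Some bounds on $m$ and $n$ are needed. For $m=2$, majority rule satisfies both axioms. For $n=1$, so does the rule that selects all pairs meeting the voter's ballot (all pairs, if the ballot is empty). We have not tried to find the smallest electorate for which the theorem holds. Is it two, three, four or five voters?

\end{document}
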